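# Seiberg–Witten obstructions to Einstein metrics below the one-third threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a simple normal crossing divisor in a compact Kähler surface $X$, with $K_X+\Sigma$ nef and big. We prove that the blow-up of $X\setminus\Sigma$ at $k\ge\frac27(K_X+\Sigma)^2$ points has no Einstein metric of Poincaré type. This improves Di Cerbo's constant $\frac23$. For $\Sigma=\emptyset$ it also improves LeBrun's constant $\frac13$ for closed surfaces of general type.

## 1. Introduction

### Previous results

Let $X$ be a minimal surface of general type. LeBrun proved that $X\#k\overline{\mathbb{CP}}{}^2$ has no Einstein metric if $k\ge\frac23K_X^2$ [L1]. He lowered the constant to $\frac{25}{57}$ [L2], and then to $\frac13$ [L3]. The last result rests on the inequality
$$2\chi+3\tau\ge\tfrac23(c^+)^2$$
for closed Einstein manifolds. Here $c$ is a Seiberg–Witten basic class and $c^+$ is its self-dual harmonic part. LeBrun also obtained the constant $\frac13$ for cone angle $2\pi/n$ along a smooth surface [L4].

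Building on Biquard [Bi], Di Cerbo [DC, Theorem C] treated cusps. He considers minimal pairs $(X,\Sigma)$ of logarithmic general type, with $\Sigma$ smooth and without rational components. For $k\ge\frac23(K_X+\Sigma)^2$, he excludes Einstein metrics that are $C^2$-asymptotic to a Poincaré metric on the $k$-fold blow-up of $X\setminus\Sigma$. Xu [Xu] has related obstructions for real hyperbolic cusps.

To my knowledge, no blow-up obstruction with a constant below $\frac13$ was known in any of these settings.

### New results

We say that a metric has *Poincaré type* if it is uniformly equivalent to a Poincaré metric and has two bounded derivatives with respect to it (see §5). It need not converge to a model at infinity. For $\Sigma=\emptyset$ this is no condition.

**Theorem A.** *Let $X$ be a compact Kähler surface and $\Sigma$ a reduced simple normal crossing divisor, possibly empty. Suppose that $\mathcal L=K_X+\Sigma$ satisfies $\mathcal L^2>0$ and has positive intersection with a Kähler class. Let $M$ be the blow-up of $X\setminus\Sigma$ at $k\ge0$ distinct points.*

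1. *Every metric of Poincaré type on $M$ satisfies $\int_M s_-^2\ge32\pi^2\mathcal L^2$, where $s$ is the scalar curvature and $s_-=\max(-s,0)$.*
2. *If $k\ge\frac27\mathcal L^2$, then $M$ has no Einstein metric of Poincaré type.*

Di Cerbo's pairs satisfy these hypotheses [DC, §2]. Crossings and rational components are now allowed.

**Theorem B.** *Let $(\overline M,g)$ be a closed oriented Einstein four-manifold with $b_+\ge2$. Let $c$ be a Seiberg–Witten basic class with $c^+\ne0$. Then*
$$(2\chi+3\tau)(\overline M)>\tfrac57(c^+)^2 .$$

Taking $\Sigma=\emptyset$ in Theorem A gives the following.

**Corollary C.** *If $X$ is a minimal surface of general type and $k\ge\frac27K_X^2$, then $X\#k\overline{\mathbb{CP}}{}^2$ has no Einstein metric.*

For a surface of degree seven in $\mathbb{CP}^3$, the threshold falls from $21$ blow-ups to $18$. For the complement of a smooth plane curve of degree ten, it falls from $33$ to $14$. I do not claim that $\frac27$ is optimal.

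### Method

LeBrun's curvature estimates hold for all metrics, so they do not use the identity $\delta W_+=0$ satisfied by Einstein metrics. We combine this identity with the Dirac equation to obtain a pointwise divergence inequality (§3). We then choose the nonlinearity in the Seiberg–Witten equations to suit that inequality (§§2, 4).

Several ingredients have precedents.

- LeBrun used Seiberg–Witten equations with a point-dependent coefficient (see [L4]), and he paired $\delta W_+=0$ with harmonic two-forms in [L5].
- Our moving frames are in the style of Derdziński [De].
- For cusps we use Biquard's idea [Bi] of closing the ends and perturbing by a curvature form of $\mathcal O(\Sigma)$. We do not need to take a limit of the resulting solutions.

**Conventions.** We identify vectors with one-forms, set $\Delta=\operatorname{div}\nabla$, and take $|e^1\wedge e^2|=1$. We write $W=W_+$ for the self-dual Weyl curvature, viewed as an endomorphism of $\Lambda^+$. Then $|W|^2$ is the sum of the squares of its eigenvalues. On a closed manifold,
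$$4\pi^2(2\chi+3\tau)=\int \mathcal E(g),\qquad \mathcal E(g)=\Big(\frac{s^2}{24}+2|W|^2-\frac12|\mathring{\mathrm{Ric}}|^2\Big)d\mathrm{vol}.\tag{1}$$

## 2. Seiberg–Witten equations with a prescribed nonlinearity

Fix a spin$^c$ structure with determinant line bundle $L$. For a nonzero positive spinor $\psi$, let $\omega_\psi$ be the self-dual form of norm $\sqrt2$ with $\omega_\psi\cdot\psi=-2i\psi$. Then $q(\psi)=|\psi|^2\omega_\psi$ is the usual quadratic map, up to a constant. If $A$ is a unitary connection on $L$ and $D_A\psi=0$, the Lichnerowicz formula gives
$$\tfrac12\Delta|\psi|^2=|\nabla_A\psi|^2+\tfrac s4|\psi|^2-\tfrac12\langle iF_A,q(\psi)\rangle.\tag{2}$$

Let $(\overline M,g)$ be closed, let $B$ be a closed real two-form, and put $c=c_1(L)-[B]/2\pi$. Call these data *admissible* if $c^+\neq0$ and the Seiberg–Witten invariant defined by
$$D_A\psi=0,\qquad (iF_A-B)^+=-q(\psi)$$
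is nonzero. When $b_+=1$, the chamber is determined by the direction of $c^+$. Put
$$T=-\frac s4+\frac{|B^+|}{\sqrt2}.$$

**Lemma 1.** *Suppose the data are admissible. Let $b>0$, and let $P:\overline M\times[0,b]\to\mathbb R$ be smooth, with $P(z,0)=0$ and $P(z,b)>T(z)$ for all $z$. Then there is a smooth pair $(A,\psi)$ with $|\psi|^4<b$ such that*
$$D_A\psi=0,\qquad(iF_A-B)^+=-p\,\omega_\psi,\qquad p(z)=P\big(z,|\psi(z)|^4\big).\tag{3}$$
*Here $p\,\omega_\psi$ means $0$ where $\psi=0$. The pair satisfies*
$$2\pi^2(c^+)^2\le\int p^2,\qquad \int|\nabla_A\psi|^2\le\int(T-p)|\psi|^2.\tag{4}$$

*Proof.* Extend $P$ smoothly so that $P(z,y)\ge T(z)+\epsilon$ for all $y\ge b$ and some $\epsilon>0$. The function $f_1(z,x)=P(z,x^2)/x$ is smooth. Choose a constant $f_0>0$ with $f_0\sqrt b\ge\max T+\epsilon$, and put $f_t=(1-t)f_0+tf_1$. For $0\le t\le1$ and a small self-dual form $\eta$, consider
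$$D_A\psi=0,\qquad(iF_A-B)^+=-f_t(z,|\psi|^2)\,q(\psi)+\eta.$$

Since $c^+\ne0$, there are no reducible solutions. At a maximum of $|\psi|$, formula (2) gives $f_t|\psi|^2\le T+|\eta|/\sqrt2$. Hence $|\psi|^4<b$.

Thus $\psi$ and $F_A^+$ are bounded in $L^\infty$, uniformly in $t$. Coulomb gauge fixing and elliptic bootstrapping then give compactness of the solution space modulo gauge, as for the usual equations [Mo].

The linearization differs from the usual one only by a zeroth-order term in the curvature equation. The usual transversality proof therefore applies: varying $\eta$ covers the curvature equation, and unique continuation gives surjectivity for the unchanged Dirac equation.

Suppose there were no solution for $t=1$ and $\eta=0$. A generic small path $\eta_t$ with $\eta_1=0$ would give a compact oriented null-cobordism of the $t=0$ moduli space within the irreducible configurations. After rescaling $\psi$, the $t=0$ equations are the usual ones. So the invariant would vanish, a contradiction.

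The closed form $iF_A-B$ represents $2\pi c$, and its self-dual part has squared norm $2p^2$. Harmonic projection gives the first inequality in (4). Integrating (2) gives the second. ∎

## 3. A divergence inequality on Einstein manifolds

This section is local. Let $g$ be Einstein with $s=-12$, so that the curvature operator on $\Lambda^+$ is $R=W-I$. We have $\delta W=0$ and Derdziński's formula ([De]; [Be, 16.73]):
$$\tfrac12\Delta|W|^2-|\nabla W|^2=\langle W,\Delta W\rangle=-6|W|^2-18\det W.\tag{5}$$

Suppose that, for some real function $p$,
$$D_A\psi=0,\qquad iF_A^+=-p\,\omega_\psi .\tag{6}$$
Put $y=|\psi|^4$. We compute on the set where $\psi\ne0$.

### 3.1 Frames

Complete $\omega_1=\omega_\psi$ to a local orthogonal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$, with $|\omega_l|^2=2$. For a two-form $\eta$, define the skew endomorphism $\eta^\#$ by $\eta(e,e')=\langle\eta^\#e,e'\rangle$. Put $J_l=\omega_l^\#$, and order the frame so that $J_1J_2=J_3$. For cyclic $(l,m,n)$, the structure equations of $\Lambda^+$ are
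$$\nabla\omega_l=\alpha_n\otimes\omega_m-\alpha_m\otimes\omega_n,\qquad d\alpha_l+\alpha_m\wedge\alpha_n=-R\omega_l.\tag{7}$$

Define one-forms
$$x_l=J_l\alpha_l,\qquad\theta=-x_2-x_3,\qquad N=x_2-x_3,$$
$$\mu=d\log|\psi|^2,\qquad\beta=\theta+\mu,\qquad\sigma=\theta+2\mu.$$
Thus $2\beta=\sigma+\theta$, $2\mu=\sigma-\theta$, and $dy=y(\sigma-\theta)$.

**Lemma 2.** $iF_A=-d(\alpha_1+J_1\beta)$.

*Proof.* Let $\xi=\psi/|\psi|$, and let $I_l$ be Clifford multiplication by $\omega_l/2$ on positive spinors. The $I_l$ obey the quaternion relations. Also $I_1\xi=-i\xi$, and $e\cdot I_l\xi=-(J_le)\cdot\xi$ for every vector $e$.

Differentiating $I_1\xi=-i\xi$ and using (7) gives
$$\nabla_A\xi=\tfrac12(\alpha_0I_1+\alpha_2I_2+\alpha_3I_3)\xi$$
for some real one-form $\alpha_0$. The Dirac equation becomes $(\mu-J_1\alpha_0+\theta)\cdot\xi=0$, so $\alpha_0=-J_1\beta$.

Since $I_3\xi=iI_2\xi$, the diagonal entries of the connection in the unitary frame $(\xi,I_2\xi)$ are $-\frac i2\alpha_0$ and $i(\alpha_1-\frac12\alpha_0)$. Their sum $i(\alpha_1+J_1\beta)$ is the connection form of $A$. ∎

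### 3.2 Divergence identities

Let $H$ be either $I$ or $W$. Write $H_{lm}$ for its matrix in our frame, and put $H_l=(H\omega_l)^\#$. For any two-form $\eta$ and one-form $\gamma$,
$$\operatorname{div}(\eta^\#\gamma)=\langle\gamma,\delta\eta\rangle-\langle d\gamma,\eta\rangle .$$
Since $\delta H=0$, this gives, for cyclic $(l,m,n)$,
$$\operatorname{div}(H_l\gamma)=-\langle d\gamma,H\omega_l\rangle-\langle\gamma,H_m\alpha_n-H_n\alpha_m\rangle.\tag{8}$$

Apply (8) to $H_2\alpha_2$ and $H_3\alpha_3$, and use (7). The terms containing $\alpha_1$ cancel, leaving
$$\operatorname{div}(H_2\alpha_2+H_3\alpha_3)=2(HR)_{22}+2(HR)_{33}-2\langle\alpha_2\wedge\alpha_3,H\omega_1\rangle.\tag{9}$$

Set
$$Y_H=H_1J_1\beta-\tfrac12(H_2\alpha_2+H_3\alpha_3),\qquad Z_H=J_1(H_2\alpha_3-H_3\alpha_2).$$
Lemma 2 and (7) give $d(J_1\beta)=-iF_A+R\omega_1+\alpha_2\wedge\alpha_3$. Hence (6), (8) and (9) yield
$$\operatorname{div}Y_H=-2pH_{11}-(HR)_{11}-\operatorname{tr}(HR)+\langle\beta,Z_H\rangle.\tag{10}$$

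Put $a=-W_{11}$. For $H=I$ we have $Y_I=-\sigma/2$ and $Z_I=-\theta$. Moreover,
$$\langle\alpha_2\wedge\alpha_3,\omega_1\rangle=\langle x_2,x_3\rangle=\tfrac14(|\theta|^2-|N|^2).$$
So (9) and (10) become
$$\operatorname{div}\theta=4-2a+\tfrac12(|\theta|^2-|N|^2),\qquad \tfrac12\operatorname{div}\sigma=2p-4-a+\langle\beta,\theta\rangle.$$

Introduce the nonnegative quantities
$$G_1=\tfrac12(|\sigma|^2+|\theta|^2),\qquad G_2=\tfrac13|\sigma|^2+\tfrac43|\theta|^2+|N|^2.$$
Using $dy=y(\sigma-\theta)$, we obtain
$$\operatorname{div}(-yY_I)=y\,(2p-4-a+G_1),\tag{11}$$
$$\tfrac14\Delta y=y\Big(p-3+\tfrac16G_1+\tfrac18G_2+\tfrac18|\sigma-\theta|^2\Big).\tag{12}$$
For $H=W$, equation (10) gives
$$\operatorname{div}(yY_W)=y\big((2p-1)a-|W|^2-(W^2)_{11}+Q\big),\tag{13}$$
where $Q=2\langle\mu,Y_W\rangle+\langle\beta,Z_W\rangle$.

**Lemma 3.** $Q^2\le|W|^2G_1G_2$.

*Proof.* Rotating $(\omega_2,\omega_3)$ changes none of $Y_W$, $Z_W$, $\theta$, $\sigma$, $|N|$. So at a given point we may assume
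$$W=\begin{pmatrix}-a&v&0\\ v&\frac a2-u_1&u_2\\0&u_2&\frac a2+u_1\end{pmatrix},\qquad |W|^2=\tfrac32a^2+2(u_1^2+u_2^2)+2v^2.$$
Put $U=u_1-u_2J_1$. Substituting $\alpha_l=-J_lx_l$ gives
$$Y_W=a\beta+\tfrac a4\theta+\tfrac12UN+vJ_3(\tfrac12x_2-\beta),\qquad Z_W=-\tfrac a2\theta+UN+vJ_3x_3.$$
Since $x_2=\frac12(N-\theta)$ and $x_3=-\frac12(N+\theta)$, it follows that
$$Q=a\big(\tfrac12|\sigma|^2-|\theta|^2\big)+\langle\sigma,UN\rangle+\tfrac v2\langle\theta,J_3(3\sigma-N)\rangle.$$
By Cauchy–Schwarz, $Q^2$ is at most $|W|^2$ times
$$\tfrac23\big(\tfrac12|\sigma|^2-|\theta|^2\big)^2+\tfrac12|\sigma|^2|N|^2+\tfrac18|\theta|^2|3\sigma-N|^2.$$
Because $|3\sigma-N|^2\le12|\sigma|^2+4|N|^2$, this expression is at most
$$\tfrac16|\sigma|^4+\tfrac56|\sigma|^2|\theta|^2+\tfrac23|\theta|^4+\tfrac12(|\sigma|^2+|\theta|^2)|N|^2=G_1G_2.\qquad∎$$

### 3.3 Absorbing the gradient terms

Define
$$\rho=\sqrt{\tfrac23}\,|W|,\qquad w=\sqrt{9+\tfrac{18}{25}\rho^2}-3,\qquad\Gamma=\frac{27}{50}\,\frac{\rho^2(2+\rho)}{w+3}.$$
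Since $W$ is trace-free, its eigenvalues lie in $[-\rho,\rho]$, and $\det W\le\rho^3/4$. In particular,
$$|a|\le\rho,\qquad |W|^2+(W^2)_{11}\le\tfrac52\rho^2.\tag{14}$$

The function $w$ is chosen so that $4(1+\frac w6)\frac w8=|W|^2/25$. By Lemma 3 and the arithmetic–geometric mean inequality,
$$\big(1+\tfrac w6\big)G_1+\tfrac w8G_2+\tfrac15Q\ge0.\tag{15}$$

Also, $w=\sqrt{9+12|W|^2/25}-3$ is a smooth convex function of the tensor $W$. Hence (5) gives
$$\tfrac14\Delta w\ge\frac3{25}\,\frac{\langle W,\Delta W\rangle}{w+3}\ge-\frac3{25}\,\frac{9\rho^2+\frac92\rho^3}{w+3}=-\Gamma.\tag{16}$$

For a constant $b>0$, consider the vector field
$$V=y\big(\tfrac15Y_W-Y_I\big)+\tfrac14\big(w\nabla y+(b-y)\nabla w\big).$$
Its second summand has divergence $\frac14(w\Delta y+(b-y)\Delta w)$. Wherever $0<y\le b$, formulas (11)–(16) therefore give
$$\operatorname{div}V\ \ge\ y\Big[2-\tfrac12\rho^2-(3-p)\big(2+w+\tfrac25a\big)\Big]-(b-y)\Gamma.\tag{17}$$

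The field $V$ is independent of the frame and extends smoothly across the zeros of $\psi$. Indeed, with $\phi=q(\psi)$ we have $\delta\phi=-|\psi|^2J_1\beta$, and so
$$yY_H=-(H\phi)^\#\delta\phi-\tfrac12\sum_e\big(H(\phi\times\nabla_e\phi)\big)^\#e .$$
Here $e$ runs over an orthonormal basis, and $\omega_l\times\omega_m=\omega_n$ for cyclic $(l,m,n)$. If $y\le b$ and $\rho\le\rho_0$, this formula also shows that
$$|V|\le C(b,\rho_0)\big(|\nabla_A\psi|+|\nabla W|\big).\tag{18}$$

## 4. The choice of nonlinearity, and Theorem B

Regard $y,p,\rho,a$ as independent variables, with $w$ and $\Gamma$ functions of $\rho$. Define
$$S_b(y,p;\rho,a)=\tfrac{21}5+\tfrac{21}{10}\rho^2-p^2+y\Big[2-\tfrac12\rho^2-(3-p)\big(2+w+\tfrac25a\big)\Big]-(b-y)\Gamma.$$
Then (17) says that
$$\operatorname{div}V\ge p^2-\tfrac75(3+|W|^2)+S_b.\tag{19}$$

**Lemma 4.** *For each $\rho_0>0$ there are constants $b,\varepsilon>0$ and a smooth function $P$ on $[0,b]\times[0,\rho_0^2]$ such that*
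$$P(0,\cdot)=0,\qquad P(b,\cdot)>3,\qquad S_b\big(y,P(y,\rho^2);\rho,a\big)\ge\varepsilon$$
*for all $0\le y\le b$ and $|a|\le\rho\le\rho_0$.*

*Proof.* All decimals below are exact. We use the bounds
$$w\le0.12\rho^2,\qquad\Gamma\le0.36\rho^2+0.18\rho^3,\qquad\Gamma\le\tfrac{11}{15}\rho^2.\tag{20}$$
The first two are immediate. The third follows from the Cauchy–Schwarz inequality $2+\rho\le\sqrt{11/6}\,(w+3)$.

Put $p_*=2+0.22\min(\rho,1)$. For $y\ge0$ and $p\le3$, the function $S_b$ is smallest at $a=\rho$. First take $b=2.4$ and $a=\rho$. The values of $S_b$ at $(y,p)=(0,p_*)$ and $(b,p_*)$ are
$$E_0=4.2+2.1\rho^2-p_*^2-2.4\Gamma,$$
$$E_1=0.9\rho^2-(3-p_*)(1.8+0.96\rho+2.4w-p_*).$$
We claim that both are positive.

*Case $0\le\rho\le1$.* Put $h=\rho-\frac12$, so that $h\le\frac12$. By (20),
$$\begin{aligned}E_0&\ge0.2-0.88\rho+1.1876\rho^2-0.432\rho^3\\&=0.0029-0.0164h+(0.5396-0.432h)h^2\\&\ge0.0029-0.0164h+0.3236h^2,\\ E_1&\ge0.2-0.784\rho+0.7748\rho^2 .\end{aligned}$$
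In the last line we dropped the term $+0.06336\rho^3$. Both final quadratics have negative discriminant. For the second, this is $0.614656<0.61984$.

*Case $\rho\ge1$.* Here $p_*=2.22$ and $p_*^2-4.2=0.7284$. By (20),
$$2.1\rho^2-2.4\Gamma\ge\max\big(1.236\rho^2-0.432\rho^3,\ 0.34\rho^2\big).$$
The first entry increases on $[1,1.5]$ from the value $0.804$. The second is at least $0.765$ for $\rho\ge1.5$. So $E_0>0$. Also
$$E_1\ge0.3276-0.7488\rho+0.67536\rho^2,$$
and this quadratic has negative discriminant. The claim follows.

By compactness, we can fix $b\in(2.4,3)$ so close to $2.4$ that $S_b$ remains positive at $(0,p_*)$ and $(b,p_*)$ for all $|a|\le\rho\le\rho_0$. For this $b$,
$$S_b(b,3;\rho,a)=2b-4.8+(2.1-\tfrac b2)\rho^2>0.$$
The function $S_b$ is affine in $y$ and concave in $p$. At $y=0$ it decreases in $p\ge0$. It is therefore positive along the polygonal path
$$(0,0)\to(0,p_*)\to(b,p_*)\to(b,3)$$
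in the $(y,p)$-plane. By compactness again, $S_b\ge\varepsilon>0$ within a fixed distance of this path, uniformly in $\rho$ and $a$.

For small $\epsilon>0$, take the function that is piecewise linear in $y$ with vertices
$$(0,0),\quad(\epsilon,p_*),\quad(b-\epsilon,p_*),\quad(b,3+\epsilon).$$
Its graph lies within $2\epsilon$ of the path, and it is continuous in $(y,\rho^2)$. Approximate it uniformly by a polynomial in $(y,\rho^2)$, and subtract the value of that polynomial at $y=0$. This gives $P$. ∎

**Proposition 5.** *Let $g$ be Einstein with $s=-12$ and $\rho\le\rho_0$. Take $b,\varepsilon,P$ from Lemma 4. If $(A,\psi)$ solves (6) with $y\le b$ and $p=P(y,\rho^2)$, then everywhere*
$$\operatorname{div}V\ge p^2-\tfrac75(3+|W|^2)+\varepsilon.\tag{21}$$

*Proof.* Where $\psi\ne0$, combine (19) with Lemma 4. On the interior of the zero set of $\psi$ we have $V=\frac b4\nabla w$, so (19) holds there by (16). The remaining points follow by continuity. ∎

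**Proof of Theorem B.** The data with $B=0$ are admissible, so the usual equations have an irreducible solution. Formula (2) then forces $s<0$. Rescale so that $s=-12$, which gives $T=3$.

Choose $\rho_0>\max\rho$, and apply Lemma 1 to the function $P(y,\rho(z)^2)$. Integrating (21) and using (4) and (1), we get
$$2\pi^2(c^+)^2\le\int p^2<\frac75\int(3+|W|^2)=\frac75\cdot2\pi^2(2\chi+3\tau).\qquad∎$$

## 5. Closing normal crossing cusps

Let $\overline M$ be a compact Kähler surface, let $\Sigma=\sum_\nu\Sigma_\nu$ be a simple normal crossing divisor, and put $M=\overline M\setminus\Sigma$. Choose defining sections $s_\nu$ of the $\Sigma_\nu$ and Hermitian norms with $t_\nu=\log|s_\nu|^2\le-4$. Put
$$\Theta_\nu=-i\partial\bar\partial t_\nu,\qquad\Xi_\nu=i\partial t_\nu\wedge\bar\partial t_\nu .$$
The forms $\Theta_\nu$ and $e^{t_\nu}\Xi_\nu$ extend smoothly to $\overline M$, and $[\Theta_\nu]=2\pi[\Sigma_\nu]$.

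Take a Kähler form $\Omega_0$ so large that $\Omega_0-\sum c_\nu\Theta_\nu\ge\frac12\Omega_0$ whenever all $|c_\nu|\le1$. The *Poincaré metric* $g_P$ has Kähler form
$$\Omega_0-\sum_\nu i\partial\bar\partial\log t_\nu^2.$$
A smooth metric $g$ on $M$ has *Poincaré type* if, for some $C$,
$$C^{-1}g_P\le g\le Cg_P,\qquad|\nabla^{g_P}g|+|(\nabla^{g_P})^2g|\le C.$$

We use the following standard consequences of the quasi-coordinate description of $g_P$ [Ko, TY].

- The metric $g_P$ is complete, with finite volume and bounded curvature.
- The functions $\log|t_\nu|$ have bounded gradient and Hessian.
- The class of metrics of Poincaré type is independent of the choices made.

Fix a smooth function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$M_m=\{|t_\nu|\le m\text{ for all }\nu\},\qquad\zeta_m=\prod_\nu\zeta(|t_\nu|/m).$$
Then $\zeta_m$ equals $1$ on $M_m$ and is supported in the compact set $M_{2m}$. Its first two $g_P$-derivatives are bounded uniformly in $m$.

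From now on, $C$ and the constants implicit in $O(\cdot)$ are independent of $j$.

**Lemma 6.** *For large $j$ there are Kähler metrics $h_j$ on $\overline M$, with Ricci forms $\mathrm{ric}_j$, and closed real two-forms $B_j$ representing $2\pi[\Sigma]$, such that:*

1. *$h_j=g_P$ on $M_j$, and $B_j=0$ on $M_{j/2}$;*
2. *$\operatorname{Vol}_{h_j}(\overline M\setminus M_m)\le C/m$ for $1\le m\le j$;*
3. *$s_{h_j}\ge-C$ and $|\mathrm{ric}_j-B_j|_{h_j}\le C$.*

*Proof.* **The metrics.** Fix a smooth nondecreasing function $\kappa$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define functions $\ell,\varphi,f$ of $t\le-4$ by
$$\ell'=(1+2/t)\,\kappa(t+j),\qquad\varphi=e^{t-\ell},\qquad f'=\varphi.$$
Normalize them so that, for $t\ge-j$,
$$\ell=t+\log(t^2/2),\qquad\varphi=2/t^2,\qquad f=-2/t.$$
Then $\ell$ is constant for $t\le-j-1$, and $\varphi$ is uniformly comparable to $j^{-2}e^{t+j}$ for $t\le-j$. For large $j$ we also have
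$$|f|\le1,\qquad0\le\ell'\le1,\qquad|\varphi'|\le\varphi,\qquad-C\varphi\le\ell''\le C.$$

Let $h_j$ have Kähler form
$$\Omega_j=\Omega_0+\sum_\nu\big(\varphi(t_\nu)\Xi_\nu-f(t_\nu)\Theta_\nu\big).$$
This form is closed because $f'=\varphi$. It is smooth on $\overline M$ because, near $t=-\infty$, $\varphi$ is a multiple of $e^t$ and $f$ is affine in $e^t$. It is positive because
$$\Omega_j\ge\tfrac12\Omega_0+\sum_\nu\varphi(t_\nu)\Xi_\nu.\tag{22}$$
By construction $h_j=g_P$ on $M_j$.

**Volume and curvature.** Call a $j$-dependent function $u$ *controlled* if $u$, $du$ and $i\partial\bar\partial u$ are uniformly bounded with respect to $h_j$. Sums and products of controlled functions are controlled. By (22), every fixed smooth function on $\overline M$ is controlled. So is $v(t_\nu)$, whenever
$$|v|+|v'|\le C,\qquad (v')^2+|v''|\le C\varphi.$$
This criterion applies to $v=f$. It also applies to $v=e^\ell$. That function is constant for $t\le-j-1$, and elsewhere $v,v',v''=O(t^2e^t)$ while $\varphi\ge C^{-1}t^{-2}$.

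Consider
$$u=e^{\sum_\nu\ell(t_\nu)}\,\Omega_j^2/\Omega_0^2 .$$
Since $\Xi_\nu\wedge\Xi_\nu=0$, this is a polynomial in the functions $f(t_\nu)$ and $e^{\ell(t_\nu)}$, with fixed smooth coefficients. Hence $u$ is controlled.

It is also uniformly bounded below. Near a given point, $e^{\ell(t_\nu)}$ is bounded below for each component not passing through that point. For the at most two components passing through it, transversality shows that the wedge product of the forms $e^{t_\nu}\Xi_\nu$ with the complementary power of $\Omega_0$ is positive. The lower bound now follows from (22) and compactness. Thus $\log u$ is controlled.

The upper bound on $u$ gives
$$\Omega_j^2\le C\prod_\nu\big(e^{-t_\nu}\varphi(t_\nu)\big)\,\Omega_0^2.$$
Integrating in polar coordinates transverse to $\Sigma$, and using $\int_{-\infty}^{-m}\varphi\le C/m$ for $4\le m\le j$, proves assertion 2.

Next,
$$\begin{aligned}\mathrm{ric}_j&=\mathrm{ric}(\Omega_0)-i\partial\bar\partial\log u+\sum_\nu i\partial\bar\partial\ell(t_\nu)\\&=\sum_\nu\ell''(t_\nu)\Xi_\nu+O(1).\end{aligned}\tag{23}$$
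Together with $\ell''\ge-C\varphi$ and (22), this gives $s_{h_j}\ge-C$.

**The forms $B_j$.** Put
$$\lambda(t)=\ell'(t)-\frac2t\,\zeta(2|t|/j),\qquad B_j=\sum_\nu\big(\lambda'(t_\nu)\Xi_\nu+(1-\lambda(t_\nu))\Theta_\nu\big).$$
We have $\lambda=1$ for $|t|\le j/2$, so $B_j=0$ on $M_{j/2}$. We have $\lambda=0$ for $|t|\ge j+1$, so a primitive $\Lambda$ of $\lambda$ gives smooth functions $\Lambda(t_\nu)$ on $\overline M$. Therefore
$$B_j=\sum_\nu\big(\Theta_\nu+i\partial\bar\partial\Lambda(t_\nu)\big)$$
is closed and represents $2\pi[\Sigma]$. Finally, $|\lambda'-\ell''|\le C\varphi$, so (22) and (23) show that $\mathrm{ric}_j-B_j$ is bounded. ∎

Now let $g$ be any metric of Poincaré type, and define metrics on $\overline M$ by
$$g_j=\zeta_{j/4}\,g+(1-\zeta_{j/4})\,h_j .$$
The metric $g_j$ equals $g$ on $M_{j/4}$ and equals $h_j$ outside $M_{j/2}$. It is uniformly equivalent to $h_j$, and its curvature is uniformly bounded on $M_{j/2}$.

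Let $T_j$ be the function $T$ of §2 for $(g_j,B_j)$. Outside $M_{j/2}$ we have $\mathrm{ric}_j^+=\frac14s_{h_j}\Omega_j$. There, Lemma 6 gives
$$T_j=\tfrac14(|s_{h_j}|-s_{h_j})+O(1)\le C.$$
Hence, for some constant $C_0>0$,
$$T_j\le C_0\ \text{ on }\overline M,\qquad T_j=-s_g/4\ \text{ on }M_{j/4}.\tag{24}$$

**Lemma 7.** $\int_M\mathcal E(g)=4\pi^2(K_{\overline M}+\Sigma)^2$.

*Proof.* By (1), $\mathcal E(g_j)$ and $\mathcal E(h_j)$ have the same integral over $\overline M$. They agree outside $M_{j/2}$. Since $h_j$ is Kähler, $\mathcal E(h_j)=\mathrm{ric}_j\wedge\mathrm{ric}_j$. Lemma 6 now gives
$$\int_{M_{j/2}}\mathcal E(g_j)=\int_{M_{j/2}}\mathrm{ric}_j^2=\int_{\overline M}(\mathrm{ric}_j-B_j)^2+O(1/j).$$
The left side tends to $\int_M\mathcal E(g)$. The form $\mathrm{ric}_j-B_j$ represents $-2\pi(K_{\overline M}+\Sigma)$. ∎

## 6. Proof of Theorem A

Let $\overline M$ be the blow-up of $X$ at the $k$ points, with exceptional curves $E_1,\dots,E_k$. We pull classes on $X$ back to $\overline M$ without changing notation. Then
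$$(K_{\overline M}+\Sigma)^2=\mathcal L^2-k.$$
Let $g$ have Poincaré type, and take $g_j,B_j$ as in §5.

### The spin$^c$ structures

We use LeBrun's choice of signs [L1]. For each $j$, choose $\epsilon_l=\pm1$ so that $\epsilon_lE_l^+\cdot\mathcal L^+\ge0$ with respect to $g_j$.

There is an orientation-preserving diffeomorphism of $\overline M=X\#k\overline{\mathbb{CP}}{}^2$ that fixes $H^2(X)$ and sends each $E_l$ to $\epsilon_lE_l$. Transport the canonical spin$^c$ structure by this diffeomorphism. The class $c$ of §2 is then
$$c_j=-\Big(\mathcal L+\sum_l\epsilon_lE_l\Big),$$
and the choice of signs gives
$$(c_j^+)^2\ge(\mathcal L^+)^2\ge\mathcal L^2>0,\qquad c_j^+\cdot\mathcal L^+<0.\tag{25}$$

The canonical spin$^c$ structure of a Kähler surface has invariant $\pm1$ when $B$ is a large positive multiple of the Kähler form [Ta, Mo]. This proves admissibility if $b_+\ge2$.

Suppose $b_+=1$. The hypotheses place $\mathcal L$, and hence $\mathcal L^+$, in the component of the positive cone that contains the Kähler classes. Our diffeomorphism preserves that component. By (25), $c_j^+$ lies in the opposite component. This is the same chamber as for the large Kähler perturbation, so the data are admissible in this case too.

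### Proof of part 1

Choose smooth functions $\Pi_j$ with
$$\max(T_j,0)<\Pi_j<\max(T_j,0)+1/j.$$
Apply Lemma 1 with $b=1$ and $P(z,y)=y\,\Pi_j(z)$. By (4), (24), (25) and the volume bound of Lemma 6,
$$2\pi^2\mathcal L^2\le\int_{\overline M}\Pi_j^2\,d\mathrm{vol}_{g_j}\longrightarrow\frac1{16}\int_Ms_-^2 .$$

### Proof of part 2

Suppose that $g$ is Einstein. By part 1, $s<0$, so we may rescale to $s=-12$. We form $g_j$ using the rescaled metric.

The curvature of $g$ is bounded and its volume is finite. Multiplying (5) by $\zeta_m^2$ and integrating by parts gives
$$\int_M\zeta_m^2|\nabla W|^2\le C+C\Big(\int_M\zeta_m^2|\nabla W|^2\Big)^{1/2},$$
with $C$ independent of $m$. Hence $\nabla W\in L^2(M)$.

Choose $\rho_0>\sup_M\rho$, and take $b,\varepsilon,P$ from Lemma 4. Define
$$P_j(z,y)=\zeta_{j/8}(z)\,P\big(y,\rho(z)^2\big)+\big(1-\zeta_{j/8}(z)\big)(C_0+1)\frac yb .$$
Then $P_j(z,0)=0$, and (24) gives $P_j(z,b)>T_j(z)$. Lemma 1 provides solutions $(A_j,\psi_j)$ of (3) on $(\overline M,g_j)$ with
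$$|\psi_j|^4<b,\qquad|p_j|\le C,\qquad\int_{\overline M}|\nabla_{A_j}\psi_j|^2\le C,\qquad2\pi^2\mathcal L^2\le\int_{\overline M}p_j^2 .$$

In the interior of $M_{j/8}$ these solutions satisfy the hypotheses of Proposition 5. Let $V_j$ be the corresponding vector fields, and put $\eta_j=\zeta_{j/16}$. The form $d\eta_j$ is uniformly bounded and vanishes outside a set of volume $O(1/j)$. By (18) and Cauchy–Schwarz,
$$\int\eta_j\operatorname{div}V_j=-\int\langle d\eta_j,V_j\rangle=O(j^{-1/2}).$$
We also have $\int_{\overline M}(1-\eta_j)p_j^2=O(1/j)$.

Multiply (21) by $\eta_j$, integrate, and let $j\to\infty$. This gives
$$2\pi^2\mathcal L^2\le\frac75\int_M(3+|W|^2)-\varepsilon\operatorname{Vol}(M,g).$$
By Lemma 7, the integral on the right equals $2\pi^2(\mathcal L^2-k)$. Therefore $\mathcal L^2<\frac75(\mathcal L^2-k)$, that is,
$$k<\tfrac27\mathcal L^2.\qquad∎$$
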